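\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Akopyan--Karasev theorem on equal fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akopyan and Karasev proved that for $d+1$ probability measures in $\mathbb R^d$ that are $\varepsilon$-not-permuted some halfspace contains the same fraction of each measure, this fraction lying between $\varepsilon$ and $1/2$. We obtain such a halfspace by applying the Borsuk--Ulam theorem once, to an explicit map, with no perturbation and no passage to the limit.
\end{abstract}

\maketitle

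\section{Introduction}

By the ``ham sandwich'' theorem~\cite{stone1942,steinhaus1945}, given $d$ absolutely continuous probability measures in $\mathbb R^d$, one can find a halfspace that contains exactly one half of each.

With $d+1$ measures there may be no halfspace containing the same proper fraction of all of them, even if the fraction is ours to choose: Small balls around the vertices of a simplex give an example. Bereg and Kano~\cite{bereg2012} found a sufficient condition for three finite point sets in the plane, and Akopyan and Karasev~\cite{akopyan2013} treated measures in every dimension using the following notion:

\begin{definition}
\label{def:not-permuted}
Fix $\varepsilon\in(0,1/2)$. Absolutely continuous probability measures $\mu_0,\dots,\mu_d$ on $\mathbb R^d$ are \emph{$\varepsilon$-not-permuted} if no halfspace $H$ satisfies
\[
\mu_0(H)<\mu_1(H)<\dots<\mu_d(H)<\varepsilon.
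\]
\end{definition}

\begin{remark}
The wording in~\cite{akopyan2013} is that whenever all $\mu_i(H)$ are less than $\varepsilon$, there are indices $i<j$ with $\mu_i(H)\ge\mu_j(H)$. This is the same condition.
\end{remark}

Our aim is a short proof of their main result:

\begin{theorem}[Akopyan and Karasev, {\cite[Theorem~1.4]{akopyan2013}}]
\label{thm:main}
Let $\varepsilon\in(0,1/2)$, and let the absolutely continuous probability measures $\mu_0,\dots,\mu_d$ on $\mathbb R^d$ be $\varepsilon$-not-permuted. Then some halfspace $H$ satisfies
\[
\mu_0(H)=\mu_1(H)=\dots=\mu_d(H)\in[\varepsilon,1/2].
\]
\end{theorem}

The only earlier proof known to us is the one in~\cite{akopyan2013}. It deduces a ham sandwich theorem for signed measures from the Borsuk--Ulam theorem and applies it to $(1+s)\mu_i-\mu_{i-1}$ for every small $s>0$. It then shows that the resulting halfspaces stay away from $\emptyset$ and $\mathbb R^d$, and extracts a limit as $s\to0$.

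From that proof we take the consecutive differences $\mu_i-\mu_{i-1}$ and the idea of forcing unwanted solutions into the forbidden order. The new ingredient is the nonlinear term $\min\{\mu_d(H),\varepsilon\}$, which is constant precisely where the fraction is large enough. It gives the equalities and the bound $\varepsilon$ at once, so the signed version of the ham sandwich theorem, the parameter $s$, and the compactness argument are all unnecessary.

Other results on cutting $d+1$ measures by a hyperplane include the hamburger theorem of Kano and Kyn\v{c}l~\cite{kano2018}, whose method we compare with ours in Remark~\ref{re:geometry}, and a strengthening of the ham sandwich theorem by Frick and Wellner~\cite[Theorem~5.3]{frick2023}. We do not use them.

In Section~\ref{sec:halfspaces} we recall the standard setup, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}.

\section{The sphere of halfspaces}
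\label{sec:halfspaces}

The only topological fact we need is the following:

\begin{theorem}[Borsuk--Ulam, \cite{borsuk1933}; see {\cite[Theorem~2.1.1]{matousek2003}}]
\label{thm:borsuk-ulam}
For every continuous map $f\colon S^d\to\mathbb R^d$ there is a point $u\in S^d$ with $f(u)=f(-u)$.
\end{theorem}

As in the usual proof of the ham sandwich theorem~\cite[Section~3.1]{matousek2003}, to a unit vector $u=(u_0,\dots,u_d)\in S^d$ we assign the set
\[
H(u)=\{x\in\mathbb R^d : u_0+u_1x_1+\dots+u_dx_d\ge0\}.
\]
It is a halfspace, except at the poles $u=(\pm1,0,\dots,0)$, where it is $\mathbb R^d$ or $\emptyset$.

\begin{lemma}
\label{lem:continuity}
If $\mu$ is an absolutely continuous probability measure on $\mathbb R^d$, then $\mu(H(u))$ depends continuously on $u\in S^d$, and $\mu(H(-u))=1-\mu(H(u))$.
\end{lemma}

\begin{proof}
The set $Z=H(u)\cap H(-u)$ is a hyperplane or is empty, so $\mu(Z)=0$. Since $H(u)\cup H(-u)=\mathbb R^d$, the equality follows. If $v\to u$, then the indicator of $H(v)$ tends to the indicator of $H(u)$ at every point outside $Z$, and dominated convergence gives the continuity.
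\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Put $m_i(u)=\mu_i(H(u))$ and define $f\colon S^d\to\mathbb R^d$ by
\[
f_i(u)=m_i(u)-m_{i-1}(u)+\min\{m_d(u),\varepsilon\},\qquad i=1,\dots,d.
\]
This map is continuous by Lemma~\ref{lem:continuity}, so Theorem~\ref{thm:borsuk-ulam} gives a point $u$ with $f(u)=f(-u)$. Replacing $u$ by $-u$ if necessary, we may assume that $m_d(u)\le1/2$.

Write $t_i=m_i(u)$. Then $m_i(-u)=1-t_i$, and in particular $m_d(-u)\ge1/2\ge\varepsilon$. Hence $f_i(-u)=t_{i-1}-t_i+\varepsilon$, and the equality $f(u)=f(-u)$ reads
\begin{equation}
\label{eq:step}
2(t_i-t_{i-1})=\varepsilon-\min\{t_d,\varepsilon\},\qquad i=1,\dots,d.
\end{equation}

If $t_d<\varepsilon$, the right-hand side of~\eqref{eq:step} is positive, so $t_0<t_1<\dots<t_d<\varepsilon$. Then $H(u)$ is a halfspace, since $0<t_d<1$, and it violates Definition~\ref{def:not-permuted}.

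Therefore $t_d\ge\varepsilon$, the right-hand side of~\eqref{eq:step} is zero, and $t_0=t_1=\dots=t_d\in[\varepsilon,1/2]$. Again $0<t_d<1$, so $H(u)$ is a halfspace, and it is the required one. \qed

\begin{remark}
The argument proves slightly more than was stated. It is valid for $\varepsilon=1/2$, and by~\eqref{eq:step} the hypothesis only has to exclude the halfspaces whose measures form an arithmetic progression
\[
\mu_i(H)=\varepsilon-(d+2-i)\delta,\qquad i=0,\dots,d,
\]
with some $\delta>0$. Taking $\mu_0=\mu_1$ and $\varepsilon=1/2$ we recover the ham sandwich theorem for $\mu_1,\dots,\mu_d$.
\end{remark}

\begin{remark}
\label{re:geometry}
The map $(m_0,\dots,m_d)$ sends antipodal points of $S^d$ to points of the cube $[0,1]^{d+1}$ that are symmetric about its center. Its image therefore meets every straight line through the center; this is how Kano and Kyn\v{c}l~\cite{kano2018} argue, and in their concluding remarks they also consider centrally symmetric curves. The diagonal itself is of no use here, because the poles are mapped to its endpoints. The proof in~\cite{akopyan2013} amounts to approximating the diagonal by other straight lines. Our equation $f(u)=f(-u)$ describes instead a single centrally symmetric broken line. It follows the diagonal from $(1-\varepsilon,\dots,1-\varepsilon)$ to $(\varepsilon,\dots,\varepsilon)$ and then turns into the forbidden region $t_0<\dots<t_d<\varepsilon$.
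\end{remark}

\end{document}
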